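\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cala}{\mathcal A}
\newcommand{\calb}{\mathcal B}
\newcommand{\calc}{\mathcal C}
\newcommand{\cald}{\mathcal D}
\newcommand{\cale}{\mathcal E}
\newcommand{\bfK}{\mathbf K}
\newcommand{\Ar}{\operatorname{Ar}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\eqv}{\mathrm{equiv}}
\newcommand{\cof}{\rightarrowtail}
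\newcommand{\quo}{\twoheadrightarrow}

\title[Waldhausen Additivity: Deforming Identity Arrows to Zero]{Waldhausen Additivity:\\ Deforming Identity Arrows to Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Waldhausen Additivity which is the same for Waldhausen categories and for Waldhausen quasicategories. After one edgewise subdivision, identity arrows deform to zero arrows in the $S_\bullet$ construction of an arrow category. The deformation is precomposition with maps of posets. Pushing out a cofiber sequence along an identity arrow leaves it unchanged, whereas pushing it out along a zero arrow splits it, so a single exact functor turns this deformation into Additivity. We use no form of Quillen's Theorems A and B, and no pushouts have to be chosen compatibly with faces and degeneracies. The proof also applies to $K$-theory spectra and to split exact sequences whose counit is a cofibration of exact functors.
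\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction and Statement of Results}

Much of algebraic $K$-theory rests on the Additivity Theorem, proved by Quillen \cite[\S3]{Quillen} for exact categories and by Waldhausen \cite[Theorem~1.4.2]{Waldhausen} for categories with cofibrations and weak equivalences. Fiore and Pieper \cite{FP} gave a proof designed to carry over to quasicategories. It constructs a simplicial homotopy out of pushouts, and its main technical task is to make those pushouts strictly compatible with the simplicial operators. In this paper we separate the homotopy from the pushouts, and that task disappears.

Let $\cala$ and $\calb$ be sub Waldhausen (quasi)categories of $\calc$. All we use about them is that their inclusions are exact. Write $\cale(\cala,\calc,\calb)$ for the (quasi)category of cofiber sequences $A\cof C\quo B$ with $A$ in $\cala$ and $B$ in $\calb$, and write $s$ and $q$ for the functors returning $A$ and $B$. In a quasicategory, a cofiber sequence means the whole pushout square; see Remark~\ref{rem:triangles}.

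\begin{theorem}[Additivity for $\cale(\cala,\calc,\calb)$]\label{thm:main}
For Waldhausen categories, $(s,q)$ induces a homotopy equivalence
\[
|wS_\bullet\cale(\cala,\calc,\calb)|\longrightarrow |wS_\bullet\cala|\times|wS_\bullet\calb|.
\]
For Waldhausen quasicategories, $(s,q)$ induces a homotopy equivalence
\[
|(S^\infty_\bullet\cale(\cala,\calc,\calb))_\eqv|\longrightarrow |(S^\infty_\bullet\cala)_\eqv|\times|(S^\infty_\bullet\calb)_\eqv|.
\]
\end{theorem}

The proof has two steps. The first concerns an arbitrary Waldhausen (quasi)category $\cald$. A diagram in $S_{2n+1}\cald$ has a front half and a back half in $S_n\cald$, and the canonical arrow from the front half to the back half is zero. Moving the target from the front half to the back half, one vertex at a time, deforms an identity arrow into this zero arrow. For the second step, take $\cald=\cale(\cala,\calc,\calb)$ and apply the exact functor $M$ on arrows given by
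\[
\Big((A\cof C\quo B)\to(A'\cof C'\quo B')\Big)\ \longmapsto\ \big(A'\cof C\cup_AA'\quo B\big).
\]
It sends an identity arrow to its source and a zero arrow to a split sequence. Hence all cofiber sequences deform to split ones, which is Additivity.

The same argument proves the following, in the terminology of Section~\ref{sec:split}.

\begin{theorem}[Additivity for Split Exact Sequences]\label{thm:split}
Let
\begin{equation}\label{equ:sequence}
\xymatrix{\cala \ar[r]^-i & \cale \ar[r]^-f \ar@/^1pc/[l]^j & \calb \ar@/^1pc/[l]^g}
\end{equation}
be a split exact sequence of Waldhausen categories or quasicategories. Suppose that for every cofibration $x\cof y$ in $\cale$, the map $x\cup_{ijx}ijy\to y$ induced by the counit is a cofibration. Then $(j,f)$ induces a homotopy equivalence on $|wS_\bullet(-)|$, respectively on $|(S_\bullet^\infty(-))_\eqv|$. Moreover,
\[
\bfK(i)\vee\bfK(g)\colon\bfK(\cala)\vee\bfK(\calb)\longrightarrow\bfK(\cale)
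\]
is a stable equivalence of spectra, where for quasicategories we assume that $i$ and $g$ are pointed, so that this map is defined.
\end{theorem}

The hypothesis holds for every split exact sequence Waldhausen equivalent to the standard one of some $\cale(\cala,\calc,\calb)$, and for every split exact sequence of stable quasicategories. Thus the Additivity corollaries of \cite{FP} are included.

\medskip
{\bf Summary of Contents.} Section~\ref{sec:classical} is a complete proof of the classical case of Theorem~\ref{thm:main}. Section~\ref{sec:recollections} lists the general facts about quasicategories that we need, and Section~\ref{sec:quasi} runs the same proof for Waldhausen quasicategories. Section~\ref{sec:split} proves Theorem~\ref{thm:split}. All categories and quasicategories are small.

\medskip
{\bf Relationship to the Literature.} Waldhausen's proof uses Quillen's Theorem~B. The proofs of McCarthy \cite{McCarthy}, of Jones--Kim--Mhoon--Santhanam--Walker--Grayson \cite{JKMSWG}, and of Fiore--Pieper use arguments in the style of Theorem~A. All of these deform a cofiber sequence by pushing it out along a map of its subobject, as we do.

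The closest earlier work is that of Grayson \cite{Grayson}, which Coley \cite{Coley} adapted to derivators. The idea of replacing Theorems~A and~B by an explicit homotopy on an edgewise subdivision is Grayson's, and the composite of our deformation with $M$ should be regarded as a variant of his homotopy. Our contribution is to factor it through the arrow category. When a homotopy is built from pushouts simplex by simplex, one must check that each resulting diagram belongs to $S_n$, and that the diagrams are compatible with the simplicial operators. Here both points follow from the exactness of one functor. What remains, Lemma~\ref{lem:key}, constructs no pushouts and involves no choices, so it holds in a quasicategory exactly as written. Homotopies defined by reindexing go back at least to \cite[Lemma~1.4.1]{Waldhausen}. Raptis and Steimle \cite{RS} combine them with arrow categories and Segal's subdivision for another purpose, the comparison of $S_\bullet$ with a cospan model.

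For quasicategories, Barwick \cite{Barwick} proves Additivity with general cofibrations, as part of a theory of Waldhausen fibrations and virtual Waldhausen $\infty$-categories. Lurie \cite{LurieLecture} treats the case where all maps are cofibrations. In the stable case, Blumberg--Gepner--Tabuada \cite{BGT} reduce to the classical theorem, and Hebestreit--Lachmann--Steimle \cite{HLS} give a short proof using span categories and cofinality. Our argument needs neither stability nor a second model of $K$-theory. Its homotopical input is the Realization Lemma and an extra degeneracy.

\section{Proof of $wS_\bullet$ Additivity for Waldhausen Categories}\label{sec:classical}

We prove three lemmas and deduce the classical theorem from them.

Waldhausen categories and exact functors are as in \cite[\S\S1.1--1.2]{Waldhausen}. Let $\Ar[n]$ be the poset of pairs $(k,l)$ with $0\le k\le l\le n$, ordered componentwise. Then $S_n\cald$ is the category of functors $a\colon\Ar[n]\to\cald$ such that $a(k,k)=\ast$ and $a(k,l)\cof a(k,m)\quo a(l,m)$ is a cofiber sequence whenever $k\le l\le m$. We identify categories with their nerves, realize bisimplicial sets through their diagonals, and put
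\[
X(\cald)=|wS_\bullet\cald|.
\]
The functor $X$ preserves finite products. It takes isomorphic exact functors to homotopic maps, because a natural isomorphism induces natural transformations on the categories $wS_n\cald$, compatibly in $n$.

Write the ordinal sum $[n]\star[n]\cong[2n+1]$ as
\[
0_0<1_0<\dots<n_0<0_1<1_1<\dots<n_1 .
\]
The {\it edgewise subdivision} of a simplicial object $Y$ is $(\sd Y)_n=Y([n]\star[n])$, where $\alpha\colon[m]\to[n]$ acts through $\alpha\star\alpha$. Restriction along $k\mapsto k_0$ defines a map $\pi\colon\sd Y\to Y$. The following is well known; compare \cite[\S1]{BHM}.

\begin{lemma}[Subdivision]\label{lem:sd}
If $Y$ is a simplicial object in simplicial sets, then $|\pi|\colon|\sd Y|\to|Y|$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
The Realization Lemma \cite[\S IV.1]{GJ} says that a levelwise weak equivalence of bisimplicial sets is a weak equivalence on diagonals. So we may assume that $Y$ is a simplicial set. Then $\pi$ is the diagonal of the bisimplicial map $Y([m]\star[n])\to Y([m])$. For fixed $m$ this is an augmented simplicial set with an extra degeneracy, given by repeating the last vertex of $[m]$. It is therefore a weak equivalence onto the discrete set $Y([m])$ \cite[\S III.5]{GJ}. Apply the Realization Lemma again.
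\end{proof}

Give the arrow category $\cald^{[1]}$ the objectwise cofibrations and weak equivalences. Do the same for the full subcategory $Z\cald\subseteq\cald^{[2]}$ of diagrams $x\to0\to y$ whose middle term is a zero object. Both are Waldhausen categories, with pushouts along cofibrations formed objectwise. We have exact functors
\[
u\colon\cald\to\cald^{[1]}\qquad\text{and}\qquad z\colon Z\cald\to\cald^{[1]},
\]
where $u$ forms the identity arrow and $z$ forms the composite arrow.

\begin{lemma}[Identity Arrows Deform to Zero Arrows]\label{lem:key}
The map $X(u)$ factors through $X(z)$ up to homotopy.
\end{lemma}

\begin{proof}
For a monotone map $\tau\colon[n]\to[1]$, the map $\iota_\tau\colon[n]\to[n]\star[n]$, $k\mapsto k_{\tau k}$, is monotone. Define maps of posets
\begin{align*}
h_\tau\colon\Ar[n]\times[1]&\to\Ar([n]\star[n]), & (k,l)&\mapsto\big((k_0,l_0)\le(k_{\tau k},l_{\tau l})\big),\\
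v\colon\Ar[n]\times[2]&\to\Ar([n]\star[n]), & (k,l)&\mapsto\big((k_0,l_0)\le(l_0,l_0)\le(k_1,l_1)\big).
\end{align*}
Let $a\in S_{2n+1}\cald$. At the two vertices of $[1]$, the diagram $ah_\tau$ is $\iota_0^*a$ and $\iota_\tau^*a$, so $ah_\tau$ belongs to $S_n(\cald^{[1]})$. At the three vertices of $[2]$, the diagram $av$ is $\iota_0^*a$, a diagram of zero objects, and $\iota_1^*a$, so $av$ belongs to $S_n(Z\cald)$.

For $\alpha\colon[m]\to[n]$, the formulas give
\[
\Ar(\alpha\star\alpha)\circ h_{\tau\alpha}=h_\tau\circ(\Ar(\alpha)\times\Id),\qquad
\Ar(\alpha\star\alpha)\circ v=v\circ(\Ar(\alpha)\times\Id).
\]
Hence $H(a,\tau)=ah_\tau$ and $V(a)=av$ define maps of simplicial objects
\[
H\colon(\sd wS_\bullet\cald)\times\Delta[1]\to wS_\bullet(\cald^{[1]}),\qquad
V\colon\sd wS_\bullet\cald\to wS_\bullet(Z\cald).
\]
Taking $\tau$ constant at $0$ and at $1$ shows that $|H|$ is a homotopy from $X(u)\circ|\pi|$ to $X(z)\circ|V|$. By Lemma~\ref{lem:sd}, $|\pi|$ is a homotopy equivalence.
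\end{proof}

Following \cite[\S1.3]{Waldhausen}, call a natural transformation $T\to F$ between exact functors a {\it cofibration of exact functors} if $Fx\cup_{Tx}Ty\to Fy$ is a cofibration for every cofibration $x\cof y$. Taking $x=\ast$ shows that its components are cofibrations. The notion is stable under precomposition with exact functors, and $\ast\to F$ is always an example.

\begin{lemma}[Pushouts of Exact Functors]\label{lem:pushout}
Let $F\leftarrow T\to G$ be natural transformations between exact functors, with $T\to F$ a cofibration of exact functors. Then $F\cup_TG$ exists and is exact. In particular, a sum $F\vee G$ of exact functors is exact.
\end{lemma}

\begin{proof}
Form the pushout objectwise, choosing the value $\ast$ at $\ast$. It preserves weak equivalences by the gluing lemma. It sends a cofibration $x\cof y$ to the composite
\begin{equation}\label{equ:factor}
Fx\cup_{Tx}Gx\longrightarrow Fx\cup_{Tx}Gy\cong(Fx\cup_{Tx}Ty)\cup_{Ty}Gy\longrightarrow Fy\cup_{Ty}Gy.
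\end{equation}
The first arrow is a pushout of $Gx\cof Gy$ and the second is a pushout of $Fx\cup_{Tx}Ty\cof Fy$, so the composite is a cofibration. Finally, it preserves pushouts along cofibrations because $F$, $T$, $G$ do and pushouts commute with pushouts.
\end{proof}

We isolate the properties of $\cale(\cala,\calc,\calb)$ that the proof uses.

\begin{definition}[Decomposition]\label{def:decomposition}
Exact functors $i,j,f,g$ as in \eqref{equ:sequence} form a {\it decomposition} of $\cale$ if
\begin{enumerate}
\item[(D1)] $ji\cong\Id_\cala$, $fg\cong\Id_\calb$, $fi\cong\ast$, and $jg\cong\ast$;
\item[(D2)] there is a cofibration of exact functors $\varepsilon\colon ij\to\Id_\cale$ whose cofiber is isomorphic to $gf$.
\end{enumerate}
\end{definition}

\begin{example}[The Standard Decomposition]\label{ex:standard}
A morphism in $\cale(\cala,\calc,\calb)$ from $e=(A\cof C\quo B)$ to $e'=(A'\cof C'\quo B')$ is a compatible triple of morphisms in $\cala$, $\calc$, $\calb$. It is a cofibration if
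\begin{equation}\label{equ:cofibration}
A\to A',\qquad C\cup_AA'\to C',\qquad B\to B'
\end{equation}
are cofibrations in $\cala$, $\calc$, $\calb$ respectively.\footnote{The third condition is left implicit in \cite{FP}. It is needed for $q$ to be exact.} With termwise weak equivalences this is a Waldhausen category, and pushouts along cofibrations are formed termwise \cite[\S1.1]{Waldhausen}. Put
\[
j=s,\qquad f=q,\qquad iA=(A=A\quo\ast),\qquad gB=(\ast\cof B=B).
\]
Then (D1) is clear, and the map $ise\to e$ which is the identity on $A$ has cofiber $gqe$. For a cofibration $e\cof e'$, the three terms of $e\cup_{ise}ise'\to e'$ are $\Id_{A'}$ and the last two maps of \eqref{equ:cofibration}. So this map is a cofibration, and (D2) holds.
\end{example}

The classical case of Theorem~\ref{thm:main} is therefore contained in the following.

\begin{theorem}[$wS_\bullet$ Additivity]\label{thm:classical}
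For every decomposition of a Waldhausen category $\cale$, the map $X(j,f)\colon X(\cale)\to X(\cala)\times X(\calb)$ is a homotopy equivalence.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:pushout} provides exact functors
\begin{align*}
\sigma\colon\cala\times\calb&\to\cale, & \sigma(A,B)&=iA\vee gB,\\
M\colon\cale^{[1]}&\to\cale, & M(x\to y)&=x\cup_{ijx}ijy.
\end{align*}
By (D1) we have $(j,f)\sigma\cong\Id$, so $X(j,f)$ is a left homotopy inverse of $X(\sigma)$. Next, $Mu\cong\Id_\cale$, while (D2) gives natural isomorphisms
\[
Mz(x\to0\to y)\cong(x\cup_{ijx}0)\vee ijy\cong gfx\vee ijy\cong\sigma(jy,fx).
\]
By Lemma~\ref{lem:key}, the identity of $X(\cale)$, being homotopic to $X(M)X(u)$, factors up to homotopy through $X(M)X(z)$, and hence through $X(\sigma)$. So $X(\sigma)$ also has a right homotopy inverse. It is therefore a homotopy equivalence, and so is $X(j,f)$.
\end{proof}

\section{Recollections about Pushouts and Adjoints in Quasicategories}\label{sec:recollections}

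We collect the standard facts used in Section~\ref{sec:quasi}. Let $\calc$ and $\cald$ be quasicategories and $K$ a simplicial set. We write $\calc(x,y)$ for a mapping space, $\calc^K$ for the quasicategory of functors, and $\calc_\eqv$ for the maximal Kan subcomplex.

\begin{enumerate}
\item[(Q1)] A morphism of $\calc^K$ whose components are equivalences is an equivalence. Restriction along a monomorphism $L\to K$ is a Joyal fibration $\calc^K\to\calc^L$ \cite[Theorems~5.13 and~5.14]{Joyal}.
\item[(Q2)] If a diagram in $\calc^K$ has a colimit at every vertex of $K$, then it has a colimit, and a cocone on it is a colimit exactly when it is one at every vertex. The dual holds for limits \cite[Proposition~5.1.2.2]{HTT}. In particular, a functor whose values are zero objects is a zero object of $\calc^K$.
\item[(Q3)] Given two adjacent squares of which the first is a pushout, the second is a pushout if and only if their composite is \cite[Lemma~4.4.2.1]{HTT}. An objectwise pushout of three pushout squares is a pushout square \cite[Lemma~5.5.2.3]{HTT}.
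\item[(Q4)] Let $R\colon\calc\to\cald$ be a functor. Suppose that for each object $d$ of $\cald$ we have an object $Ld$ and a morphism $d\to RLd$ inducing equivalences $\calc(Ld,c)\simeq\cald(d,Rc)$ for all $c$. Then these are, up to equivalence, the values and the unit of a left adjoint of $R$. The dual holds for right adjoints \cite[Proposition~6.1.11]{Cisinski}.
\end{enumerate}

We also use the usual description of mapping spaces between arrows as homotopy pullbacks:
\begin{equation}\label{equ:arrows}
\calc^{\Delta[1]}(x\to y,\ x'\to y')\simeq\calc(x,x')\times^h_{\calc(x,y')}\calc(y,y').
\end{equation}

\section{Proof of $(S^\infty_\bullet)_\eqv$ Additivity for Waldhausen Quasicategories}\label{sec:quasi}

We go through the proof of Theorem~\ref{thm:classical} for quasicategories, and then construct the standard decomposition.

A {\it Waldhausen quasicategory} \cite{Barwick,FP} is a quasicategory $\cald$ with a zero object and a class of morphisms called cofibrations. This class contains the equivalences and all morphisms out of zero objects, and is closed under homotopy and composition. Pushouts of cofibrations along arbitrary morphisms are required to exist and to be cofibrations. A functor is {\it exact} if it preserves zero objects, cofibrations, and pushouts along cofibrations. A {\it cofiber sequence} is a pushout square $\Delta[1]\times\Delta[1]\to\cald$ of the form
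\[
\xymatrix{A\ \ar@{>->}[r]\ar[d] & C\ar[d]\\ 0\ar[r] & B}
\]
with $0$ a zero object. The quasicategory $S^\infty_n\cald$ is the full subcategory of $\cald^{\Ar[n]}$ on the diagrams whose restriction to the square $(k,l),(k,m),(l,l),(l,m)$ is a cofiber sequence for all $k\le l\le m$. Simplicial operators act by precomposition. We now put
\[
X(\cald)=|(S^\infty_\bullet\cald)_\eqv|.
\]
Again $X$ preserves finite products. By (Q1), a natural equivalence between exact functors $\cald\to\cald'$ induces maps $(S_n^\infty\cald)_\eqv\times\Delta[1]\to(S_n^\infty\cald')_\eqv$. These are strictly compatible in $n$, so they give a homotopy on $X$.

Cofibrations of exact functors and decompositions are defined as in Section~\ref{sec:classical}, with natural equivalences in place of natural isomorphisms.

\begin{theorem}[$(S_\bullet^\infty)_\eqv$ Additivity]\label{thm:quasi}
For every decomposition of a Waldhausen quasicategory $\cale$, the map $X(j,f)\colon X(\cale)\to X(\cala)\times X(\calb)$ is a homotopy equivalence.
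\end{theorem}

\begin{proof}
{\bf The Deformation.} By (Q2), the objectwise cofibrations make $\cale^{\Delta[1]}$ a Waldhausen quasicategory, and likewise the full subcategory $Z\cale\subseteq\cale^{\Delta[2]}$ of triangles whose middle vertex is zero. Let $u$ form degenerate edges, and let $z$ restrict to the edge $\{0,2\}$. Precomposition with the poset maps $h_\tau$ and $v$ sends $S^\infty_{2n+1}\cale$ into $S_n^\infty(\cale^{\Delta[1]})$ and $S_n^\infty(Z\cale)$, by the same check on objects as in Lemma~\ref{lem:key}. All the identities in that proof are equalities of poset maps. They therefore give strict bisimplicial maps $H$ and $V$ after applying $(-)_\eqv$, and $X(u)$ factors through $X(z)$ up to homotopy.

{\bf The Exact Functors.} In the situation of Lemma~\ref{lem:pushout}, the pushout $F\cup_TG$ exists in the functor quasicategory and is objectwise, by (Q2). So it preserves zero objects. By (Q3), it preserves pushouts along cofibrations, and the factorization \eqref{equ:factor} shows that it preserves cofibrations. Thus we have exact functors
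\[
\sigma=i\,\mathrm{pr}_1\vee g\,\mathrm{pr}_2\colon\cala\times\calb\to\cale,\qquad
M=\ev_0\cup_{ij\,\ev_0}ij\,\ev_1\colon\cale^{\Delta[1]}\to\cale.
\]

{\bf Conclusion.} By (D1), $(j,f)\sigma\simeq\Id$. The functor $Mu$ is a pushout of $\varepsilon$ along an identity, so $Mu\simeq\Id_\cale$. The functor $Mz$ is a pushout of $\varepsilon\,\ev_0$ along the composite $ij\,\ev_0\to ij\,\ev_1\to ij\,\ev_2$ in $\cale^{Z\cale}$, where $ij\,\ev_1$ is a zero object. By (Q3) and (D2),
\[
Mz\simeq gf\,\ev_0\vee ij\,\ev_2\simeq\sigma\circ(j\,\ev_2,f\,\ev_0).
\]
Hence the identity of $X(\cale)$ factors through $X(\sigma)$ up to homotopy. So $X(\sigma)$ and its left homotopy inverse $X(j,f)$ are homotopy equivalences.
\end{proof}

\begin{notation}[Quasicategorical $\cale(\cala,\calc,\calb)$]
Let $\cale(\calc)\subseteq\calc^{\Delta[1]\times\Delta[1]}$ be the full subcategory of cofiber sequences, and put
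\[
\cale(\cala,\calc,\calb)=\cale(\calc)\times_{\calc\times\calc}(\cala\times\calb).
\]
Since $\cale(\calc)$ is closed under equivalences, $(s,q)\colon\cale(\calc)\to\calc\times\calc$ is a Joyal fibration by (Q1). So this pullback is a homotopy pullback, and its mapping spaces are the corresponding homotopy pullbacks. With cofibrations defined by \eqref{equ:cofibration}, it is a Waldhausen quasicategory in which zero objects and pushouts along cofibrations are formed termwise. Indeed, $\cale(\calc)\simeq S_2^\infty\calc$ is a Waldhausen quasicategory, and these are closed under homotopy pullbacks along exact functors \cite[\S\S4--5]{Barwick}.
\end{notation}

Together with Theorem~\ref{thm:quasi}, the next statement completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}[The Standard Decomposition, Quasicategorical]\label{prop:standard}
On $\cale=\cale(\cala,\calc,\calb)$, the functor $s$ has a left adjoint $i$ and the functor $q$ has a right adjoint $g$. These four functors form a decomposition, with $\varepsilon$ the counit.
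\end{proposition}

\begin{proof}
For $A\in\cala$, choose a morphism $A\to0$ in $\calc$ to a zero object of $\calb$. Let $iA$ be the horizontally constant square with this column. For $e'=(A'\cof C'\quo B')$, two applications of \eqref{equ:arrows} show that restriction gives equivalences
\[
\cale(\calc)(iA,e')\simeq\calc^{\Delta[1]}(A\to0,\ A'\to0')\simeq\calc(A,A').
\]
Since $\calb(0,B')$ and $\calc(0,B')$ are contractible, it follows that $s$ induces an equivalence $\cale(iA,e')\simeq\cala(A,se')$. Dually, for $B\in\calb$, let $gB$ be the vertically constant square with row $0\to B$, where now $0$ is a zero object of $\cala$. Restricting to bottom rows shows that $q$ induces an equivalence $\cale(e',gB)\simeq\calb(qe',B)$. By (Q4) we obtain adjunctions $i\dashv s$ and $q\dashv g$ whose unit $\Id\to si$ and counit $qg\to\Id$ are equivalences. The functors $qi$ and $sg$ are zero, so (D1) holds.

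The three terms of $i$ are the identity, the inclusion, and zero. Those of $g$ are zero, the inclusion, and the identity. So both preserve zero objects and pushouts along cofibrations, and by \eqref{equ:cofibration} they preserve cofibrations. For a cofibration $e\cof e'$, the terms of $e\cup_{ise}ise'\to e'$ are an equivalence and the last two maps of \eqref{equ:cofibration}. Thus the counit $\varepsilon$ is a cofibration of exact functors.

Let $Q$ be its cofiber. As $s\varepsilon$ is an equivalence, $sQ$ is zero. In a cofiber sequence with $A$ zero, the map $C\to B$ is an equivalence, so the sequence lies in the essential image of the fully faithful functor $g$. Hence the unit $Q\to gqQ$ is an equivalence. Finally $qQ\simeq q$ because $qi$ is zero. So $Q\simeq gq$, which proves (D2).
\end{proof}

\begin{remark}[Squares and Triangles]\label{rem:triangles}
Up to fixing the zero object in the corner, which gives an equivalent full subcategory, our $\cale(\cala,\calc,\calb)$ is the quasicategory $\cale^{po}(\cala,\calc,\calb)$ for which the proof in \cite[\S4]{FP} is carried out. The arXiv version of that paper states its theorem for the full subcategory of $\calc^{\Delta[2]}$ on the underlying triangles, which it treats as equivalent. The two agree for nerves of categories, but not in general. If $\calc$ is stable and $A\not\simeq0$, the triangle $A\to0\to\Sigma A$ has an endomorphism that is the identity on $A$ and zero on $\Sigma A$. This does not extend to the pushout square, and its termwise cofiber $0\to0\to\Sigma A\vee\Sigma^2A$ is not a cofiber sequence. For this reason the theorem should be read with squares.
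\end{remark}

\section{Additivity for Split Exact Sequences and $K$-Theory Spectra}\label{sec:split}

We prove Theorem~\ref{thm:split}, treating both settings together. For categories, read ``isomorphism'' for an equivalence between objects or between functors.

\begin{definition}[Split Exact Sequence, Sections 2 and 6 of \cite{FP}]
Exact functors as in \eqref{equ:sequence} form a {\it split exact sequence} if
\begin{enumerate}
\item $i\dashv j$ and $f\dashv g$, and the unit $\Id\to ji$ and counit $fg\to\Id$ are equivalences;
\item $fi$ is zero, and $f$ restricts to an equivalence $\cale/\cala\to\calb$.
\end{enumerate}
Here $\cale/\cala$ is the full subcategory of those $x$ for which every $\cale(iA,x)$ is contractible. By adjunction, these are the $x$ for which $jx$ is zero.
\end{definition}

\begin{lemma}\label{lem:split}
A split exact sequence whose counit $\varepsilon\colon ij\to\Id$ is a cofibration of exact functors is a decomposition.
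\end{lemma}

\begin{proof}
The space $\cale(iA,gB)\simeq\calb(fiA,B)$ is contractible, so $g$ lands in $\cale/\cala$ and is inverse to $f|_{\cale/\cala}$. This gives (D1). Let $Q$ be the cofiber of $\varepsilon$. A triangle identity shows that $j\varepsilon$ is an equivalence, so $Q$ lands in $\cale/\cala$. As $fi$ is zero, we get $Q\simeq gfQ\simeq gf$.
\end{proof}

\begin{example}
The standard decompositions of Example~\ref{ex:standard} and Proposition~\ref{prop:standard} are split exact, since $\cale/\cala$ is the essential image of $g$, and their counits are cofibrations of exact functors. A {\it Waldhausen equivalence} of sequences consists of three exact equivalences with exact inverses, commuting with $i$ and $f$ up to equivalence. It preserves and reflects cofibrations and pushouts, and it matches the counits by uniqueness of adjoints. So Lemma~\ref{lem:split} applies to every split exact sequence Waldhausen equivalent to a standard one. It also applies to every split exact sequence of stable quasicategories, where all maps are cofibrations.
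\end{example}

Recall that $S_n\cald$ is again a Waldhausen category, in which $a\to b$ is a cofibration when each map $a(0,l)\cup_{a(0,l-1)}b(0,l-1)\to b(0,l)$ is one, and that the simplicial operators are exact. The same holds for $S_n^\infty\cald$; see \cite[\S1.3]{Waldhausen} and \cite[\S5]{Barwick}. The $r$-th space of the spectrum $\bfK(\cald)$ is
\[
X_r(\cald)=|wS_\bullet\cdots S_\bullet\cald|,\qquad\text{respectively}\qquad X_r(\cald)=|(S^\infty_\bullet\cdots S^\infty_\bullet\cald)_\eqv|,
\]
with $r$ iterations. For a quasicategory, the structure maps depend on a choice of zero object and of natural transformations to and from it. An exact functor is {\it pointed} if it preserves these choices \cite[\S5]{FP}. We use only that such functors induce maps of spectra.

\begin{proof}[Proof of Theorem~\ref{thm:split}]
The first claim follows from Lemma~\ref{lem:split} and Theorems~\ref{thm:classical} and~\ref{thm:quasi}.

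The proofs of those theorems apply to $X_r$ for every $r\ge1$. Indeed, $X_r$ preserves finite products and takes equivalent exact functors to homotopic maps, so only Lemma~\ref{lem:key} needs comment. The functors $a\mapsto ah_\tau$ and $a\mapsto av$ are exact: exactness can be tested at each vertex of $[1]$ or $[2]$, and there they are simplicial operators or zero. We may therefore apply $r-1$ further $S_\bullet$ constructions to $H$ and $V$ before passing to (weak) equivalences. This proves Lemma~\ref{lem:key} for $X_r$, so $X_r(j,f)$ is a homotopy equivalence.

For $r\ge1$ and $k\ge2$, consider
\[
i_*+g_*\colon\pi_kX_r(\cala)\oplus\pi_kX_r(\calb)\longrightarrow\pi_kX_r(\cale).
\]
By (D1), its composite with the isomorphism $(j_*,f_*)$ is a diagonal matrix with invertible diagonal entries. So $i_*+g_*$ is an isomorphism. Passing to the colimit over $r$, we find that $\bfK(i)\vee\bfK(g)$ induces an isomorphism
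\[
\pi_*\big(\bfK(\cala)\vee\bfK(\calb)\big)\cong\pi_*\bfK(\cala)\oplus\pi_*\bfK(\calb)\longrightarrow\pi_*\bfK(\cale).\qedhere
\]
\end{proof}

\end{document}
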